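\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\GG}{{\mathcal G}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\title{An entropy bound for generalized polynomials and the best constant in Korevaar's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that, for every real $p\geq 2$, a polynomial $P$ of degree at most $d$ satisfies
$$
|P(z)|^p\leq \frac{1-|z|^{dp+2}}{1-|z|^2}\int_0^{2\pi}|P(e^{it})|^p\,\frac{dt}{2\pi},\qquad z\in\C .
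$$
The case $|z|=1$ is a conjecture of Instanes. In the limit $d\to\infty$ we find that the best constant in Korevaar's inequality of 1949 for entire functions of exponential type equals $1/(2\pi)$ for all $p\geq2$. Both results come from a sharp upper bound for a mutual entropy, valid for polynomials whose zeros have real multiplicities. The method also gives Bernstein's inequality for such polynomials with constant one.
\end{abstract}

\section{Introduction}

A band-limited function is controlled in the whole complex plane by its size on the real line. If $f$ is entire, of exponential type at most $a$, and square integrable on $\R$, the Paley--Wiener theorem gives the sharp estimate
$$
|f(x+iy)|^2\leq \frac{\sinh(2ay)}{2\pi y}\int_\R|f(t)|^2\,dt .
$$
Korevaar \cite{Korevaar} (see also \cite[Section 6.7]{Boas}) showed that an estimate of the same shape,
\begin{equation}\label{korevaar}
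|f(x+iy)|^p\leq A_p\,\frac{\sinh(pay)}{y}\int_\R|f(t)|^p\,dt ,
\end{equation}
holds for all $p\geq1$ with a constant not exceeding $1/\pi$. From now on $A_p$ is the smallest admissible constant; by dilation, it does not depend on $a$. For an even integer $p$, the case $p=2$ applied to $f^{p/2}$ gives $A_p\leq 1/(2\pi)$, and this value is optimal. For other exponents $f^{p/2}$ is in general not entire and, as far as we know, $A_p$ has not been determined. We refer to \cite[Section 9.2]{BCOS} for a discussion of point evaluation off the real axis, and to \cite{HHT} for recent estimates of the correct order.

The same obstacle appears for polynomials. Let $\D$ be the open unit disk, $\T$ the unit circle, $m$ the normalized arc length on $\T$, and $\|\cdot\|_p$ the norm of $L^p(m)$. The classical Nikolskii inequality for a polynomial $P$ of degree at most $d$ is
\begin{equation}\label{timan}
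\|P\|_\infty^p\leq\left(d\,\lceil p/2\rceil+1\right)\|P\|_p^p ,
\end{equation}
see \cite[p.~229]{Timan} and the survey \cite{Gorbachev}. Instanes \cite{Instanes} conjectured that for $p\geq 2$ no rounding is needed:
\begin{equation}\label{instanes}
\|P\|_\infty^p\leq\left(dp/2+1\right)\|P\|_p^p .
\end{equation}

Brevig, Chirre, Ortega-Cerd\`a and Seip \cite{BCOS} proved that for $p>2$ the limiting case $y=0$ of (\ref{korevaar}) holds with a constant smaller than $1/(2\pi)$. They take a non-integer power of the extremal function, whose zeros are real, and use numerical bounds for the separation of these zeros. Instanes \cite{Instanes} adapted this method to obtain (\ref{instanes}) for $d\leq4$, and she also proved (\ref{instanes}) for all $d$ when $p\geq 6.8$. Our purpose is to treat every $p\geq2$, every degree and every point of the plane. We will need no information about extremal functions.

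Both problems are questions about entropy. For probability measures $\mu\ll\nu$, the \emph{mutual entropy}
$$
S(\mu,\nu)=-\int\log\left(\frac{d\mu}{d\nu}\right)d\mu
$$
is nonpositive. Let
$$
d\omega_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}\,dm(\zeta),\qquad z\in\D,
$$
be harmonic measure. If $P$ has no zeros in $\D$ and $\|P\|_p=1$, the Poisson formula gives
$$
S(\omega_z,|P|^pm)=\log\left((1-|z|^2)\,|P(z)|^p\right).
$$
Thus we have to find how far below zero a restriction on the degree forces this entropy to be. We will show that
\begin{equation}\label{entropy}
S(\omega_z,|P|^pm)\leq\log\left(1-|z|^{dp+2}\right),\qquad p\geq2 .
\end{equation}

Our argument has a parallel in the work of Beckermann, Mart\'{\i}nez-Finkelshtein, Rakhmanov and Wielonsky \cite{BMRW} on the entropy of orthogonal polynomials. For Bernstein weights they write the weighted square of the polynomial as $\frac12|1+B|^2$, with $B$ a Blaschke product, and evaluate the resulting logarithmic integral exactly. A truncation argument shows that the universal value found in this model case is an asymptotic upper bound in the whole Szeg\H{o} class. Our model case is the extremal polynomial for $p=2$. It satisfies $|\zeta-z|^2|P(\zeta)|^2=|1-rB(\zeta)|^2$ on $\T$, where $r=|z|^{d+1}$ and $B$ is a unimodular multiple of $\zeta^{d+1}$. The relevant logarithmic integral is evaluated in Lemma \ref{lem:model} by an expansion like the one in \cite[Section 4.1]{BMRW}. Our truncation, however, is of a different kind, because we want an exact inequality for each degree. We continue $|\zeta-z|^2|P(\zeta)|^p$ into the disk as a multivalued function, and truncate its argument rather than its modulus. This is the main new step.

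Finally, let us mention that the best constants at real points are scaling limits of $L^p$ Christoffel functions \cite{LL}, and that the zeros of the corresponding extremal functions have recently been studied in \cite{BOS}.

\section{Statements of results}

We work with generalized polynomials in the sense of \cite{EMN} and \cite[Appendix A4]{BE}. Two classes are needed.

For $\sigma\geq0$, the class $\PP_\sigma$ consists of the positive constants and of the functions
$$
R(z)=c\prod_{j=1}^k|z-z_j|^{p_j},\qquad c>0,\quad z_j\in\C,\quad p_j\geq2,\quad \sum_{j=1}^kp_j\leq\sigma .
$$

For real $n\geq1$, the class $\GG_n$ consists of the functions on $\T$ of the form
\begin{equation}\label{defT}
T(\zeta)=c\prod_{j=1}^k|\zeta-\alpha_j|^{2m_j},\qquad c>0,\quad 0<|\alpha_j|\leq1,\quad m_j\geq1,\quad\sum_{j=1}^km_j=n .
\end{equation}
The exponents $p_j$ and $m_j$ are real. If all the $m_j$ are integers, $T$ is a nonnegative trigonometric polynomial of degree $n$.

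We also set
$$
K_\sigma(z)=\frac{1-|z|^{\sigma+2}}{1-|z|^2},
$$
extended by continuity to $\T$, where it equals $\sigma/2+1$. Our first main result is the following.

\begin{theorem}\label{thm:disk}
For every $R\in\PP_\sigma$ and every $z\in\C$,
\begin{equation}\label{main}
R(z)\leq K_\sigma(z)\int_\T R\,dm .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:poly}
Let $2\leq p<\infty$. Every polynomial $P$ of degree at most $d$ satisfies
\begin{equation}\label{poly}
|P(z)|^p\leq K_{dp}(z)\,\|P\|_p^p,\qquad z\in\C .
\end{equation}
In particular, (\ref{instanes}) and (\ref{entropy}) hold for all $d$. Moreover, every trigonometric polynomial $F$ of degree at most $D$ satisfies
$$
\|F\|_q\leq(Dp+1)^{1/p-1/q}\,\|F\|_p,\qquad p\leq q\leq\infty .
$$
\end{corollary}

Indeed, $|P|^p\in\PP_{dp}$ unless $P=0$. The last assertion follows from (\ref{instanes}) with $d=2D$ and from $\|F\|_q^q\leq\|F\|_\infty^{q-p}\|F\|_p^p$. A second conjecture in \cite{Instanes}, on the monotonicity in $p$ of the best constant divided by $dp/2+1$, is not considered here.

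\begin{remark}
Inequality (\ref{poly}) fails for every $0<p<2$ and every $d\geq1$. Let $P$ be the Taylor polynomial of degree $d$ of $(1-\bar z\zeta)^{-2/p}$, and let $z\to0$. Then $P=(1-\bar z\zeta)^{-2/p}(1+h)$, where $h$ is analytic and $O(|z|^{d+1})$ on $\overline\D$. Hence
$$
(1-|z|^2)\|P\|_p^p=\int|1+h|^p\,d\omega_z=|1+h(z)|^p+O(|z|^{2d+2}).
$$
It follows that $(1-|z|^2)|P(z)|^p/\|P\|_p^p=1+O(|z|^{2d+2})$, which exceeds $1-|z|^{dp+2}$ for small $z\neq0$.
\end{remark}

The second main result determines Korevaar's constant for $p\geq2$.

\begin{theorem}\label{thm:line}
Let $2\leq p<\infty$, and let $f\in L^p(\R)$ be entire of exponential type at most $a>0$. Then
\begin{equation}\label{line}
|f(x+iy)|^p\leq\frac{\sinh(pay)}{2\pi y}\int_\R|f(t)|^p\,dt,\qquad x,y\in\R,
\end{equation}
where the quotient equals $pa/(2\pi)$ for $y=0$. The constant is optimal for each such $p$, that is, $A_p=1/(2\pi)$.
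\end{theorem}

\begin{remark}
We do not determine $A_p$ for $p<2$. The answer is different at $p=1$, since the computation of H\"ormander and Bernhardsson \cite{HB} for $y=0$ gives $A_1>0.54/\pi$.
\end{remark}

\begin{remark}
The passage from even to arbitrary $p$ is not a general property of the model spaces $H^p\cap\Theta\overline{H^p}$ of the upper half-plane. For a finite Blaschke product $\Theta$ and even $p$, taking powers gives $|f(0)|^p\leq\frac{p}{4\pi}|\Theta'(0)|\int_\R|f|^p$ in such a space. For $\Theta=(z-i)/(z+i)$, $f=1/(z+i)$ and $p=3$, this would read $1\leq3/\pi$.
\end{remark}

The next statement shows that, away from the origin and the circle, only the model case attains the bound of Theorem \ref{thm:disk}.

\begin{proposition}\label{prop:equality}
Let $z\neq0$ and $|z|\neq1$. Equality holds in (\ref{main}) if and only if $\sigma$ is an even integer and
\begin{equation}\label{kernel}
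R(u)=c\,\Big|\sum_{j=0}^{\sigma/2}(\bar zu)^j\Big|^2,\qquad c>0 .
\end{equation}
\end{proposition}

Our truncation also applies to derivatives. Consider a generalized trigonometric polynomial
\begin{equation}\label{gtp}
f(t)=c\prod_{j=1}^k\Big|\sin\frac{t-z_j}{2}\Big|^{r_j},\qquad c>0,\quad z_j\in\C,\quad r_j\geq1,\quad N=\frac12\sum_{j=1}^kr_j .
\end{equation}
The best Bernstein inequality known to us for these functions is $|f'|\leq\pi N\max_\R f$; see \cite{EMN} and \cite[Appendix A4]{BE}. The factor $\pi$ can be removed.

\begin{proposition}\label{prop:bernstein}
If $f$ is given by (\ref{gtp}), then at every real $t$ where $f$ is differentiable,
\begin{equation}\label{bernstein}
f'(t)^2+N^2f(t)^2\leq N^2\max_\R f^2 .
\end{equation}
\end{proposition}

When $2N$ is an integer, $f(t)=|\sin Nt|$ gives equality.

\section{Proofs of Theorems \ref{thm:disk} and \ref{thm:line}}

We begin with three lemmas. The first contains the exact computation for the model case. Fix $0<r<1$ and put
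$$
q=1-r^2,\qquad I_r=[(1-r)^2,(1+r)^2],\qquad\tau(\theta)=|1-re^{i\theta}|^2 .
$$
On $[0,2\pi]$ we consider the Bernstein--Szeg\H{o} weight
$$
d\lambda(\theta)=\frac{\sin^2\theta}{\pi\,\tau(\theta)}\,d\theta .
$$
Its image under $\tau$ is the Marchenko--Pastur law on $I_r$. The lemma expresses the known fact that this law is the equilibrium measure for a Laguerre weight \cite{ST}. We include a proof since the exact constant matters.

\begin{lemma}\label{lem:model}
The measure $\lambda$ has mass one, and for all $t>0$,
\begin{equation}\label{model}
\int\log\Big|1-\frac{t}{\tau(\theta)}\Big|\,d\lambda(\theta)\leq\log r+\frac{t-q-q\log(t/q^2)}{2r^2},
\end{equation}
with equality if and only if $t\in I_r$.
\end{lemma}

\begin{proof}
The Fourier series of the Poisson kernel gives
$$
\lambda_k:=\int\cos k\theta\,d\lambda=\frac1q\Big(r^k-\frac{r^{k+2}+r^{|k-2|}}2\Big),\qquad k\geq0 .
$$
Thus $\lambda_0=1$, $\lambda_1=r/2$, and $\lambda_k=-qr^{k-2}/2$ for $k\geq2$. Write $t=(1-rx)(1-r/x)$ with $0<|x|\leq1$. Then
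$$
t-\tau(\theta)=-\frac rx\,(1-xe^{i\theta})(1-xe^{-i\theta}).
$$
Expanding the logarithms, we obtain
$$
\int\log|t-\tau(\theta)|\,d\lambda=\log\frac r{|x|}-2\Re\sum_{k\geq1}\frac{\lambda_kx^k}{k}=\log r+Y(x),
$$
where
$$
Y(x)=-\log|x|-\frac{\Re x}{r}-\frac q{r^2}\log|1-rx| .
$$
This holds for $|x|<1$, and for $|x|=1$ by passing to the limit. The value $t=0$ corresponds to $x=r$, so the left side of (\ref{model}) is $Y(x)-Y(r)$. For $t>0$ we have
$$
Y(x)+Y(1/x)=\frac{t-1-r^2-q\log t}{r^2},\qquad Y(r)=-\log r-1-\frac q{r^2}\log q .
$$
Hence the right side of (\ref{model}) is $\frac12(Y(x)+Y(1/x))-Y(r)$, and it exceeds the left side by $E(x)=\frac12(Y(1/x)-Y(x))$.

If $t\in I_r$, then $|x|=1$ and $E(x)=0$. The remaining positive values of $t$ correspond to $x\in(-1,0)\cup(r,1)$. On the real line $xY'(x)=(x^2-1)/(1-rx)$, whence
$$
xE'(x)=-\frac{(x-1/x)^2}{2t}<0
$$
on these two intervals. Since $E(\pm1)=0$, the function $E$ is positive on both.
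\end{proof}

We now define the truncation. Let $T\in\GG_n$ be given by (\ref{defT}), with all $\alpha_j\in\D$. On $X=\overline\D\setminus\{0,\alpha_1,\dots,\alpha_k\}$ put
$$
M(z)=c\prod_{j=1}^k\Big|\frac{(z-\alpha_j)(1-\bar\alpha_jz)}{z}\Big|^{m_j},\qquad
Q(z)=\sum_{j=1}^km_j\Big(\frac1{z-\alpha_j}-\frac{\bar\alpha_j}{1-\bar\alpha_jz}-\frac1z\Big).
$$
Locally $Q$ has a primitive $W=s+i\vartheta$ with $s=\log M$. On $\T$ we have $M=T$, and the form $Q\,dz=d\log T$ is real along $\T$. The finitely many zeros of $Q$ in $X$ will be called \emph{critical}, and the other points of $X$ \emph{regular}. Near a regular point, $W$ is a conformal coordinate.

For a piecewise $C^1$ path $\gamma$ in $X$, and for $z\in X$, let
$$
\ell(\gamma)=\int_\gamma|\Im(Q\,dz)|,\qquad\delta(z)=\inf\{\ell(\gamma):\ \gamma\text{ joins }z\text{ to }\T\text{ in }X\}.
$$
The function $\delta$ is continuous on $X$ and vanishes on $\T$. Polygonal paths give the same infimum. The truncated continuation of $T$ is the single-valued function
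$$
\widetilde T(z)=M(z)\,e^{\,i\min\{\delta(z),\,\pi\}},\quad z\in X,\qquad\widetilde T(\alpha_j)=0 .
$$
The length $\ell$ is the height of a path in the theory of quadratic differentials \cite{Strebel}. The next two lemmas are guided by the principle that the projection along the leaves of such a differential is a harmonic map to a tree, and so pulls convex functions back to subharmonic ones \cite{Wolf}. Here the space of leaves has cycles, but the condition $m_j\geq1$ makes their length at least $2\pi$.

\begin{lemma}\label{lem:delta}
Let $z_0\in X$ be regular, and let $\vartheta_0=\Im W(z_0)$.
\begin{enumerate}
\item[\rm(i)] In a neighborhood of $z_0$ in $X$ we have $\delta=\varphi(\vartheta)$, where $\varphi$ is continuous and consists of finitely many linear pieces of slope $\pm1$.
\item[\rm(ii)] If $z_0\in\D$ and $\delta(z_0)<\pi$, then $\varphi$ does not have a local maximum at $\vartheta_0$.
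\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{trajectory} we mean a maximal solution of $dz/ds=1/Q(z)$ in the regular part of $X$, parametrized so that $s=\log M(z)$. Trajectories are horizontal in the coordinate $W$, so $\delta$ is constant on each of them. The regular arcs of $\T$ are trajectories, and all the others lie in $\D$. The function $\log M$ is proper on $X$. Therefore a trajectory is defined for all real $s$ unless it tends to a critical point at a finite value of $s$, in which case we call it \emph{singular}. Near a critical point, $W$ is a constant plus a power of a local coordinate. Hence there are only finitely many singular trajectories.

(i) Choose a neighborhood of $z_0$ in $X$ that $W$ maps onto a closed rectangle with sides parallel to the axes. If $z_0\in\T$, one horizontal side corresponds to an arc of $\T$. In this rectangle $\delta=\varphi(\vartheta)$, where $\varphi$ is $1$-Lipschitz. Since $s$ is the parameter, a trajectory meets the rectangle in at most one horizontal segment. Thus only finitely many levels $\vartheta$ belong to singular trajectories or to $\T$.

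Let $(\vartheta_1,\vartheta_2)$ be an interval containing none of these levels. By following the trajectories, we continue $W^{-1}$ to a holomorphic map $\Psi$ from the entire strip $\vartheta_1<\Im w<\vartheta_2$ into the regular part of $X\cap\D$. It satisfies
$$
Q(\Psi(w))\,\Psi'(w)=1,\qquad\delta(\Psi(w))=\varphi(\Im w).
$$
Let $\gamma$ be a path from $\Psi(w_0)$ to $\T$, and let $w(t)$ be $w_0$ plus the integral of $Q\,dz$ along $\gamma$ up to time $t$. As long as $w(t)$ remains in the strip, $\gamma(t)=\Psi(w(t))\notin\T$. Hence there is a first time at which $\Im w(t)$ equals $\vartheta_1$ or $\vartheta_2$. By continuity, $\delta(\gamma(t))$ then equals $\varphi(\vartheta_1)$ or $\varphi(\vartheta_2)$, respectively. This proves the inequality $\geq$ in
$$
\varphi(\vartheta)=\min\{\varphi(\vartheta_1)+\vartheta-\vartheta_1,\ \varphi(\vartheta_2)+\vartheta_2-\vartheta\},\qquad\vartheta_1<\vartheta<\vartheta_2 .
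$$
The opposite inequality is the Lipschitz property, and (i) follows.

(ii) Suppose the contrary, and put $\delta_0=\delta(z_0)$. By (i), we have $\delta=\delta_0-|\vartheta-\vartheta_0|$ near $z_0$, so that $0<\delta_0<\pi$. Take a short straight segment $\Sigma$ centered at $z_0$ and transversal to the trajectories, with endpoints $z_\pm$. Then
$$
\ell(\Sigma)=2\delta_0-\delta(z_+)-\delta(z_-).
$$
Choose $\eta>0$ smaller than $\pi-\delta_0$ and than both numbers $\delta_0-\delta(z_\pm)$. Join $z_\pm$ to $\T$ by polygonal paths $\gamma_\pm$ with $\ell(\gamma_\pm)<\delta(z_\pm)+\eta<\delta_0$. Then $\delta<\delta_0$ on $\gamma_\pm$.

The paths $\Sigma$, $\gamma_\pm$ and an arc of $\T$ form a closed curve whose $\ell$-length is less than $2\delta_0+2\eta<2\pi$. It passes through $z_0$ exactly once, and $\delta<\delta_0$ at all its other points. Erasing loops, we get a Jordan curve $J\subset X$ that coincides with $\Sigma$ near $z_0$ and satisfies
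\begin{equation}\label{jordan}
\ell(J)<2\pi,\qquad\delta<\delta_0\quad\text{on }J\setminus\{z_0\}.
\end{equation}

Now follow the trajectory through $z_0$ in both directions. On reaching a critical point, continue along another trajectory in such a way that $s$ remains strictly monotone. We have $\delta=\delta_0>0$ on the resulting curve $\Gamma$, so it never reaches $\T$ and this continuation is always possible. Each critical point is visited at most once, and hence $\Gamma$ is defined for all real $s$. It tends to $0$ as $s\to+\infty$, and to one of the $\alpha_j$ as $s\to-\infty$.

By (\ref{jordan}), $\Gamma$ meets $J$ only at $z_0$, where the two curves cross transversally. Therefore $J$ separates $0$ from at least one $\alpha_j$. Each $\alpha_j$ contributes $m_j$ to the residues of $Q$, and the residue at $0$ is $-\sum m_j$. Whichever side of $J$ contains $0$, it follows that
$$
\ell(J)\geq\Big|\Im\oint_JQ\,dz\Big|=2\pi{\sum}'m_j\geq2\pi,
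$$
where the sum is over those $\alpha_j$ that $J$ separates from $0$. This contradicts (\ref{jordan}).
\end{proof}

When the $m_j$ are integers, inequality (\ref{jensen}) below is Jensen's inequality for the polynomial $\zeta^n(T(\zeta)-\tau)$. The truncation shows that it persists for real $m_j\geq1$.

\begin{lemma}\label{lem:jensen}
Let $T\in\GG_n$ be given by (\ref{defT}), and let $\tau>0$. If all $\alpha_j\in\D$, the function
$$
v_\tau(z)=\log|\widetilde T(z)-\tau|+n\log|z|
$$
extends to a continuous map $\overline\D\to[-\infty,\infty)$ that is subharmonic in $\D$. In all cases, if $\alpha$ is one of the $\alpha_j$ and $|\alpha|<1$, then
\begin{equation}\label{jensen}
\int_\T\log\Big|1-\frac T\tau\Big|\,d\omega_\alpha\geq n\log|\alpha| .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that all $\alpha_j\in\D$. Continuity is clear, because $M\to0$ at each $\alpha_j$ and $|z|^nM(z)$ has a positive limit at $0$. Isolated points are removable for subharmonic functions that are bounded above. It therefore suffices to show that $u=\log|\widetilde T-\tau|$ is subharmonic near a regular point $z_0\in\D$.

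In the coordinate $W$ we have $u=H(s,\varphi(\vartheta))$, where
$$
H(s,\psi)=\begin{cases}\log|e^{s+i\psi}-\tau|,&0\leq\psi\leq\pi,\\ \log(e^s+\tau),&\psi\geq\pi.\end{cases}
$$
For $0<\psi<\pi$, the function $H$ is harmonic and increasing in $\psi$. For $\psi>\pi$ it is a convex function of $s$ alone. Both one-sided derivatives $\partial H/\partial\psi$ vanish at $\psi=\pi$. Put $\delta_0=\delta(z_0)$ and apply Lemma \ref{lem:delta}.

If $\delta_0=0$, then $\varphi=|\vartheta-\vartheta_0|$ near $\vartheta_0$, and $u=\log|e^{W-i\vartheta_0}-\tau|$ is subharmonic.

If $0<\delta_0<\pi$, then by part (ii) of that lemma $\varphi$ is locally one of the two functions $\delta_0\pm(\vartheta-\vartheta_0)$, or their maximum. Accordingly, $u$ is harmonic or is the maximum of two harmonic functions.

If $\delta_0=\pi$, then $u$ is smooth and subharmonic on either side of the line $\vartheta=\vartheta_0$, and is of class $C^1$ across it. Hence $u$ is subharmonic.

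If $\delta_0>\pi$, then $u=\log(e^s+\tau)$ near $z_0$, which is subharmonic.

This proves the first assertion. Consequently,
$$
\log\tau+n\log|\alpha|=v_\tau(\alpha)\leq\int_\T v_\tau\,d\omega_\alpha=\int_\T\log|T-\tau|\,d\omega_\alpha,
$$
which is (\ref{jensen}). If some of the $\alpha_j$ lie on $\T$, replace those by $\rho\alpha_j$ and let $\rho\uparrow1$. The integrands in (\ref{jensen}) converge pointwise and are uniformly bounded above, so the inequality is preserved by Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disk}}

The function $R^*(u)=|u|^{\sum p_j}R(1/\bar u)=c\prod|1-\bar z_ju|^{p_j}$ belongs to $\PP_\sigma$ and agrees with $R$ on $\T$. For $|z|>1$,
$$
R(z)\leq|z|^\sigma R^*(1/\bar z),\qquad K_\sigma(z)=|z|^\sigma K_\sigma(1/\bar z).
$$
By these relations and by continuity, we may assume that $0<|z|<1$.

If $z_j\in\D$, replacing the factor $|u-z_j|$ of $R(u)$ by $|1-\bar z_ju|$ does not change $R$ on $\T$, and makes that factor strictly larger at $z$. Moreover, $K_\sigma(z)$ is strictly increasing in $\sigma$. We may thus assume that $R$ has no zeros in $\D$ and that $\sum p_j=\sigma$. Then
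$$
T(\zeta)=|\zeta-z|^2R(\zeta),\qquad\zeta\in\T,
$$
belongs to $\GG_n$ with $n=\sigma/2+1$. Its points $\alpha_j$ are $z$, with exponent $1$, and the $1/\bar z_j$, with exponents $p_j/2\geq1$. By the Poisson formula,
\begin{equation}\label{means}
\int T\,d\omega_z=(1-|z|^2)\int R\,dm,\qquad\int\log T\,d\omega_z=\log\left((1-|z|^2)^2R(z)\right).
\end{equation}

Take $r=|z|^n$ in Lemma \ref{lem:model}, so that $q=1-|z|^{\sigma+2}$, and multiply $R$ by a constant to make $\int T\,d\omega_z=q$. Apply (\ref{jensen}) with $\alpha=z$ and $\tau=\tau(\theta)$, and integrate with respect to $\lambda$. The integrand is bounded above, so the order of integration can be changed. By (\ref{model}),
\begin{equation}\label{chain}
\log r\leq\iint\log\Big|1-\frac{T(\zeta)}{\tau(\theta)}\Big|\,d\lambda(\theta)\,d\omega_z(\zeta)\leq\log r-\frac q{2r^2}\int\log\frac T{q^2}\,d\omega_z .
\end{equation}
Hence
$$
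\exp\int\log T\,d\omega_z\leq q^2=q\int T\,d\omega_z .
$$
In view of (\ref{means}), this is (\ref{main}). \qed

\subsection{Proof of Theorem \ref{thm:line}}

We use the standard periodization argument. By translation and continuity, we may assume that $x=0$ and $y\neq0$. An entire function of exponential type that belongs to $L^p(\R)$ is bounded in every horizontal strip \cite[Chapter 6]{Boas}. Hence, for $\varepsilon>0$, the function
$$
g(z)=f(z)\Big(\frac{\sin\varepsilon z}{\varepsilon z}\Big)^2
$$
has type at most $b=a+2\varepsilon$ and is $O(|z|^{-2})$ in every such strip. By the Paley--Wiener theorem, its Fourier transform vanishes outside $[-b,b]$. For $L>0$ it follows that
$$
G_L(z):=\sum_{j\in\Z}g(z+jL)=e^{-2\pi iDz/L}P_L(e^{2\pi iz/L}),\qquad D=\Big\lfloor\frac{bL}{2\pi}\Big\rfloor,
$$
where $P_L$ is a polynomial of degree at most $2D$. Put $h=2\pi y/L$. Inequality (\ref{poly}) for $P_L$ at the point $e^{-h}$ becomes
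$$
|G_L(iy)|^p\leq\frac{\sinh((Dp+1)h)}{L\sinh h}\int_{-L/2}^{L/2}|G_L(t)|^p\,dt .
$$
We have $G_L-g=O(L^{-2})$ uniformly for $|\Re z|\leq L/2$ and $|\Im z|\leq|y|$. Letting $L\to\infty$ and using $|g|\leq|f|$ on $\R$, we get
$$
|g(iy)|^p\leq\frac{\sinh(pby)}{2\pi y}\int_\R|f(t)|^p\,dt .
$$
Now (\ref{line}) follows as $\varepsilon\to0$.

It remains to check that $A_p\geq1/(2\pi)$. The function $F(z)=(z+i)^{-2/p}$ belongs to the space $H^p$ of the upper half-plane. Let $F_a$ be its convolution with the Fej\'er kernel whose spectrum is $[-2a,2a]$. Then $F_a$ has spectrum in $[0,2a]$, so $e^{-iaz}F_a(z)$ is entire of type at most $a$. Applying (\ref{korevaar}) to this function at the point $i$, we obtain
$$
|F_a(i)|^p\leq A_p\,e^{-pa}\sinh(pa)\int_\R|F_a|^p\,dt\leq\frac{A_p}2\int_\R|F_a|^p\,dt .
$$
As $a\to\infty$, $F_a\to F$ in $H^p$. Since $|F(i)|^p=1/4$ and $\int_\R|F|^p\,dt=\pi$, we conclude that $A_p\geq1/(2\pi)$. \qed

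\section{Proofs of Propositions \ref{prop:equality} and \ref{prop:bernstein}}

Both proofs use an analogue of the Bernstein--Walsh inequality. Let $T\in\GG_n$ have all $\alpha_j\in\D$, and suppose that $T(\T)$ lies in a compact interval $I\subset[0,\infty)$. Let $g_I$ be the Green function of $\C\setminus I$ with pole at infinity, extended by zero on $I$. Up to an additive constant, $g_I(w)$ is the integral of $\log|w-\tau|$ against the equilibrium measure of $I$. By Lemma \ref{lem:jensen}, the function
$$
V(u)=g_I(\widetilde T(u))+n\log|u|
$$
is subharmonic in $\D$. It is continuous on $\overline\D$ and vanishes on $\T$, so $V\leq0$.

Near a regular point of $\T$, choose $W$ to be real on $\T$. Then $e^W$ is the analytic continuation of $T$, which we again denote by $T$. By Lemma \ref{lem:delta}(i), $\delta=|\vartheta|$ there, so $\widetilde T$ equals $T$ or its complex conjugate. Since $g_I(\bar w)=g_I(w)$, we conclude that
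\begin{equation}\label{walsh}
V(u)=g_I(T(u))+n\log|u|\leq0
\end{equation}
for $u\in\D$ near any regular point of $\T$.

\subsection{Proof of Proposition \ref{prop:equality}}

The functions (\ref{kernel}) give equality by Parseval's identity. Conversely, assume that equality holds. Passing to $R^*$ if necessary, we may suppose that $0<|z|<1$. The reductions in the proof of Theorem \ref{thm:disk} show that $R$ has no zeros in $\D$ and that $\sum p_j=\sigma$. We keep the notation and the normalization of that proof.

Both inequalities in (\ref{chain}) are now equalities. By Lemma \ref{lem:model} and continuity, $T(\T)\subset I_r$. In particular, all $\alpha_j$ lie in $\D$, and we may define $V$ with $I=I_r$. For this interval,
$$
g_I\big((1-rx)(1-r/x)\big)=-\log|x|,\qquad0<|x|\leq1 .
$$
Since $\widetilde T(z)=0$, we get $V(z)=-\log r+n\log|z|=0$. Thus $V\equiv0$ by the maximum principle.

At points of $\D$ near a regular point of $\T$, the function $T$ is not real, so $T=(1-rx)(1-r/x)$ with $x=x(u)$ holomorphic and $|x|<1$. By (\ref{walsh}), $|x(u)|=|u|^n$, and hence $x(u)=e^{i\beta}u^n$ for a real constant $\beta$. It follows that
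$$
T(e^{it})=|1-re^{i(nt+\beta)}|^2
$$
on an interval, and then for all real $t$ by analyticity. Periodicity forces $n=\sigma/2+1$ to be an integer. The continuation of $T$ is therefore $(1-re^{i\beta}u^n)(1-re^{-i\beta}u^{-n})$. It vanishes at $u=z$, which gives $re^{i\beta}=\bar z^{\,n}$. Thus (\ref{kernel}) holds on $\T$.

The logarithms of the two sides of (\ref{kernel}) are harmonic outside a finite subset of $\C\setminus\overline\D$. They agree on $\T$, hence in $\D$, and hence wherever both are finite. This proves (\ref{kernel}). \qed

\subsection{Proof of Proposition \ref{prop:bernstein}}

Replacing $z_j$ by $\bar z_j$ does not change $f$ on $\R$, so we may assume that $\Im z_j\geq0$. Then $f(t)^2=T(e^{it})$, where $T\in\GG_{2N}$ has the points $\alpha_j=e^{iz_j}$ and the exponents $m_j=r_j$.

Suppose first that no $z_j$ is real, and normalize $f$ by $\max_\R f=1$. Inequality (\ref{bernstein}) is trivial where $f'(t)=0$. If $f'(t)\neq0$, then $e^{it}$ is regular and $0<f(t)<1$. As $y\downarrow0$,
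$$
T(e^{it-y})=f(t)^2+2iy\,f(t)f'(t)+O(y^2).
$$
For $I=[0,1]$, the normal derivative of $g_I$ at a point $\tau\in(0,1)$ is $1/\sqrt{\tau(1-\tau)}$ on both sides. Taking $u=e^{it-y}$ in (\ref{walsh}), dividing by $y$ and letting $y\downarrow0$, we find
$$
\frac{2|f'(t)|}{\sqrt{1-f(t)^2}}\leq2N,
$$
which is (\ref{bernstein}).

In general, replace every $z_j$ by $z_j+i\varepsilon$. The resulting functions $f_\varepsilon$ converge to $f$ uniformly as $\varepsilon\downarrow0$, and by the case just treated,
$$
|f_\varepsilon(t_2)-f_\varepsilon(t_1)|\leq N\int_{t_1}^{t_2}\Big(\max_\R f_\varepsilon^2-f_\varepsilon(t)^2\Big)^{1/2}dt,\qquad t_1<t_2 .
$$
The same inequality therefore holds for $f$, and it implies (\ref{bernstein}) at every point of differentiability. \qed

\end{document}
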